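\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Subgroup Conjugacy Separability of 3-Manifold Groups is Equivalent to Subgroup Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is subgroup conjugacy separable if its finite quotients distinguish the conjugacy classes of its finitely generated subgroups. We prove that a finitely generated 3-manifold group has this property if and only if it is subgroup separable. More precisely, in every such group, conjugacy into a finitely generated subgroup $B$ is detected by finite quotients if and only if $B$ is separable. The same holds for compact 3-orbifolds that are finitely covered by manifolds.
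\end{abstract}

\section{Introduction}

Following Bogopolski and Grunewald \cite{BG}, one calls a group $G$ \emph{subgroup conjugacy separable} if two finitely generated subgroups that are conjugate in every finite quotient of $G$ are conjugate in $G$. One calls $G$ \emph{subgroup into conjugacy separable} if the same holds with ``conjugate into'' in place of ``conjugate''. These properties combine features of conjugacy separability and of subgroup separability (LERF). For finitely presented groups each of them solves the corresponding decision problem.

Subgroup conjugacy separability is known for virtually polycyclic groups \cite{GS}, free and virtually free groups \cite{BG,CZ15}, surface groups \cite{BB} and limit groups \cite{CZ16}. Free products were studied by Bogopolski and Elsawy (see \cite{BB2}). The closest work to ours is that of Chagas and Zalesskii, who proved the property for closed and cusped hyperbolic 3-manifolds \cite{CZ19} and later obtained the ``into'' version for these manifolds \cite{CZ22}. For general compact orientable 3-manifolds, conjugacy of \emph{elements} is detected by finite quotients \cite{WZ,HWZ}. Finite soluble subgroups of a class of groups that includes hyperbolic 3-orbifold groups are treated in \cite{BZ}.

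In this paper we settle the question for all 3-manifolds. By a \emph{3-orbifold group} we mean the fundamental group of a compact 3-orbifold that is finitely covered by a manifold. Nothing is assumed about orientability, irreducibility or the boundary. By Scott's core theorem \cite{Sc73}, every finitely generated 3-manifold group is a 3-orbifold group.

\begin{thm}\label{main}
For a 3-orbifold group $G$, and in particular for a finitely generated 3-manifold group, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is subgroup conjugacy separable;
\item[(ii)] $G$ is subgroup into conjugacy separable;
\item[(iii)] $G$ is subgroup separable.
\end{enumerate}
\end{thm}

Graph manifolds and mixed manifolds do not have subgroup separable fundamental groups. The next theorem covers them too, since it deals with one subgroup at a time. A bar denotes closure in the profinite completion $\wh G$.

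\begin{thm}\label{local}
Let $B$ be a finitely generated subgroup of a 3-orbifold group $G$.
\begin{enumerate}
\item[(i)] If $B$ is separable, then for every finitely generated $A\le G$ the set $\{g\in G: A^g\le B\}$ is dense in $\{\gamma\in\wh G: A^\gamma\le \ol B\}$. In particular, if $A$ is conjugate into $B$ in every finite quotient of $G$, then $A$ is conjugate into $B$.
\item[(ii)] If $B$ is not separable, then some finitely generated subgroup that is not conjugate into $B$ has the same image as $B$ in every finite quotient of $G$.
\end{enumerate}
\end{thm}

\begin{cor}\label{pairs}
Let $A,B$ be finitely generated separable subgroups of a 3-orbifold group $G$. If they are conjugate in every finite quotient, then they are conjugate in $G$. Moreover $N_{\wh G}(\ol B)=\ol{N_G(B)}$.
\end{cor}

Sun determined which 3-manifold groups are subgroup separable \cite[Theorems 1.1 and 1.2]{S20}. Theorem \ref{main} therefore gives an explicit list.

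\begin{cor}
Let $M$ be a compact orientable 3-manifold. Then $\pi_1M$ is subgroup conjugacy separable if and only if every piece $N$ of the sphere-disc decomposition of $M$ is geometric or satisfies the following condition: of any two adjacent pieces of the torus decomposition of $N$, at least one has a boundary component of genus at least two. In particular, if $M$ is irreducible with empty or toroidal boundary, then $\pi_1M$ is subgroup conjugacy separable if and only if $M$ is geometric.
\end{cor}

We regard a conjugator $\gamma$ as a fixed point $\xi=\gamma\ol B$ of $A$ in $\wh G/\ol B$. To $\xi$ we attach the subtree of the JSJ tree formed by the vertices and edges whose profinite stabilizers can move $\xi$ into $G/B$. For infinite $A$ we show that this subtree is not empty. If it is a vertex, the problem reduces to a geometric piece. If it contains an edge, the condition that $\xi$ be fixed becomes a finite union of systems of linear equations with integer coefficients, and the integer solutions of such a system are dense in its solutions over $\wh\Z$.

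The use of profinite trees follows \cite{WZ,HWZ,CZ19}. The main outside inputs are Sun's construction of finite covers \cite{S20}, the conjugacy separability theorem of \cite{HWZ}, and the product separability theorem of Minasyan and Mineh \cite{MM}. All three rest on the work of Agol and Wise, for which see \cite{AFW}. We do not know whether Theorem \ref{local}(i) remains true when $B$ is an infinitely generated closure of a finitely generated subgroup.

\section{Preliminaries}

In this section and the next, $G$ is a finitely generated residually finite group and $B$ is a finitely generated separable subgroup. Put
$$X=G/B,\qquad \wh X=\wh G/\ol B,$$
so that $X$ is a dense subset of $\wh X$. Groups act on the left, $A^g=g^{-1}Ag$, and $X^A$ is the set of fixed points of $A$. The point $\gamma\ol B$ is fixed by $A$ exactly when $A^\gamma\le\ol B$. Dividing $G$ by a normal subgroup contained in $B$ changes neither $X$ nor $\wh X$.

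\begin{deff}
The group $G$ has \emph{property (D)} if $\wh X^A=\ol{X^A}$ for all finitely generated subgroups $A,B\le G$ with $B$ separable.
\end{deff}

Thus Theorem \ref{local}(i) says that 3-orbifold groups have (D).

\begin{deff}
A finitely generated subgroup $V\le G$ is \emph{well placed} if $\ol V=\wh V$ and, for every $x\in X$, the stabilizer $V_x$ is finitely generated, $\ol Vx\cap X=Vx$, and the stabilizer of $x$ in $\ol V$ is $\ol{V_x}$.
\end{deff}

In this case $V_x$ is separable in $V$, and the pair $Vx\subseteq \ol Vx$ is the pair $V/V_x\subseteq\wh V/\ol{V_x}$. Hence:
\begin{equation}\label{reduce}
\parbox{0.85\textwidth}{if $V$ is well placed and has (D), and $A\le V$ is finitely generated, then every fixed point of $A$ in $\ol VX$ lies in $\ol{X^A}$.}
\end{equation}
Finite index subgroups of well placed subgroups are well placed. The following criterion is due to Minasyan \cite{M23}.

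\begin{lem}\label{criterion}
Suppose that $\ol V=\wh V$, that all $V_x$ are finitely generated, and that $Vg(B\cap L)$ is separable for every $g\in G$ and every finite index normal subgroup $L$ of $G$. Then $V$ is well placed.
\end{lem}

\begin{proof}
Separability of $VgB$ means that $\ol Vx\cap X=Vx$ for $x=gB$. For the stabilizers we may conjugate $B$ and assume $x=B$. Let $\nu\in\ol V\cap\ol B$. Write $\nu=b\beta$ with $b\in B$ and $\beta\in\ol{B\cap L}$. Then $b=\nu\beta^{-1}$ lies in the closure of $V(B\cap L)$, so $b=vb'$ with $b'\in B\cap L$ and $v\in V\cap B$. Thus $\nu\in (V\cap B)\ol L$ for every $L$.
\end{proof}

Let $P$ be a finitely generated abelian group. We call a subset of $\wh P$ \emph{rational} if it is a finite union of cosets $p\ol Q$ with $p\in P$ and $Q\le P$. A rational set is the closure of its intersection with $P$.

\begin{lem}\label{rational}
Rational sets are closed under finite direct products and finite intersections, and under images and preimages by completions of homomorphisms of finitely generated abelian groups.
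\end{lem}

\begin{proof}
Products and images are clear, and an intersection is the preimage of a product under a diagonal map. After dividing the target by $Q$, it remains to consider $\wh\varphi^{-1}(p')$, where $\varphi:P\to P'$ and $p'\in P'$. Finitely generated abelian groups are residually finite, and completion is exact on them. So if this set is not empty, then $p'=\varphi(p)$ for some $p\in P$, and the set is $p\,\ol{\ker\varphi}$.
\end{proof}

We turn to trees; see \cite{ZM,R} for the profinite theory. Let $G$ act cocompactly and without inversions on a tree $T$. The action is \emph{efficient} if all finite index subgroups of vertex and edge stabilizers are separable in $G$. This is automatic when the edge stabilizers are finite. For an efficient action, $T$ is a dense subgraph of the standard profinite tree $\wh T$, whose edge set is closed. We have $\wh G\backslash\wh T=G\backslash T$, and the stabilizer in $\wh G$ of $m\in T$ is $\ol{G_m}=\wh{G_m}$. We use three standard facts.

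\begin{enumerate}
\item[(T1)] Connected closed subgraphs of $\wh T$ are profinite subtrees. A non-empty intersection of profinite subtrees is a profinite subtree, and so is a non-empty fixed set $\wh T^A$ \cite[Theorem 2.8]{ZM}.
\item[(T2)] A group that leaves two disjoint profinite subtrees invariant fixes an edge outside both. (Collapse the two subtrees to vertices and apply (T1).)
\item[(T3)] In a connected profinite graph with closed edge set and more than one vertex, every vertex is incident to an edge.
\end{enumerate}

Finally we list the results on 3-manifold groups that we need, apart from Sun's theorem. Kleinian groups are assumed finitely generated.

\begin{enumerate}
\item[(M1)] If $\pi$ is the fundamental group of a compact orientable 3-manifold, then $\pi$ is conjugacy separable and $C_{\wh\pi}(a)=\ol{C_\pi(a)}$ for all $a\in\pi$ (\cite[Theorem 1.3]{HWZ} and \cite[Proposition 3.2]{M12}).
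\item[(M2)] A torsion free Kleinian group $V$ is isomorphic to a geometrically finite one, and we always use such a realization. A finitely generated $H\le V$ is either geometrically finite and a retract of a finite index subgroup of $V$, or a \emph{virtual fibre}. In the second case $V$ is a lattice, and $H$ contains a surface or free group that is the kernel of an epimorphism from a finite index subgroup of $V$ onto $\Z$. See \cite[Chapters 4 and 5]{AFW} and \cite{CDW}; a group of infinite covolume is handled by embedding it in a lattice as a geometrically finite subgroup.
\item[(M3)] Products of finitely many finitely generated subgroups are separable in Kleinian groups \cite[Section 2.2]{MM} and in $F\times\Z$ with $F$ free \cite{Y}. This property passes to overgroups of finite index. Seifert manifold groups and virtually polycyclic groups are subgroup separable \cite{AFW}.
\item[(M4)] Let $V$ be residually finite, good in the sense of Serre, and virtually of type $F$. Then $V\to\wh V$ induces a bijection on conjugacy classes of finite $p$-subgroups, and $N_{\wh V}(E)=\ol{N_V(E)}$ for every finite $p$-subgroup $E\le V$ \cite[Theorem A]{BZ}. Virtually Kleinian groups satisfy these hypotheses \cite{AFW}.
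\end{enumerate}

\section{General results}

Throughout, $A$ is a finitely generated subgroup of $G$. We first deal with abelian and normal subgroups.

\begin{lem}\label{abelian}
Let $P\le G$ be abelian and well placed.
\begin{enumerate}
\item[(i)] For $x,y\in X$ the set $S(x,y)=\{(p,q)\in\ol P\times\ol P: px=qy\}$ is rational.
\item[(ii)] If $A$ normalizes $P$, then every fixed point of $A$ in $\ol PX$ lies in $\ol{X^A}$.
\end{enumerate}
In particular, virtually abelian groups have (D).
\end{lem}

\begin{proof}
If $S(x,y)\neq\emptyset$, then $y=p_0x$ with $p_0\in P$, and $S(x,y)$ is defined by the condition $p^{-1}qp_0\in\ol{P_x}$. This proves (i). An element $a\in A$ fixes $px$ if and only if $(p,apa^{-1})\in S(x,ax)$. Letting $a$ run over generators, we see that $\{p\in\ol P: px\in\wh X^A\}$ is rational, which gives (ii). If $P$ is normal of finite index, then $\ol PX=\wh X$.
\end{proof}

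We shall use the following remark twice. Let a group $A$ of order $m$ act affinely on a torsor under a torsion free abelian group $P$. If the points of one orbit differ from each other by $m$-th powers of elements of $P$, then the barycentre of this orbit exists in the torsor and is fixed by $A$.

\begin{lem}\label{normal}
Let $G$ be subgroup separable and let $Z$ be a normal subgroup.
\begin{enumerate}
\item[(i)] If $Z$ is finite and $G/Z$ has (D), then $G$ has (D).
\item[(ii)] If $Z$ is free abelian of finite rank and $G/Z^n$ has (D) for all $n\ge1$, then $\wh X^A=\ol{X^A}$ for all finite $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in\wh X^A$ and let $U$ be an open normal subgroup of $\wh G$. We must find a point of $X^A$ in $U\xi$.

(i) Shrink $U$ so that $Ux\cap Zx=\{x\}$ for one, and hence for all, $x\in X$. Property (D) for $G/Z$ gives $x\in X\cap U\xi$ with $Ax\subseteq Zx$. As $Ax\subseteq U\xi=Ux$, the point $x$ is fixed.

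(ii) Let $m=|A|$. Choose $n$ such that $Z^n\le U$ and $Z^n/(Z^n)_x$ is torsion free for one, and hence for all, $x\in X$. Property (D) for $G/Z^{nm}$ gives $x\in X\cap U\xi$ with $Ax\subseteq Z^{nm}x$. Then $A$ acts affinely on $Z^nx\subseteq U\xi$, and the barycentre of $Ax$ is the required point.
\end{proof}

For the rest of this section $G$ acts efficiently on a tree $T$ with finitely generated virtually abelian edge stabilizers, and we assume:
\begin{enumerate}
\item[(E)] $HG_e$ is separable for every edge $e$ and every finitely generated separable subgroup $H\le G$.
\end{enumerate}
Condition (E) holds trivially if the edge stabilizers are finite.

\begin{lem}\label{placed}
All vertex and edge stabilizers are well placed.
\end{lem}

\begin{proof}
All subgroups of edge stabilizers are finitely generated, so a finitely generated subgroup of $G$ has finitely generated vertex stabilizers. By Lemma \ref{criterion} and (E), it suffices to show that $HG_v$ is separable for every vertex $v$ and every finitely generated separable $H$.

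Let $g\notin HG_v$, and let $D$ be an $H$-invariant subtree containing $v$ and $gv$ with $H\backslash D$ finite. By (E) there is a finite index subgroup $K\ge H$ such that $H\backslash D\to K\backslash T$ is injective on edges. This map is then an immersion of finite graphs, so it lifts to an embedding of $H\backslash D$ in a finite cover $\Gamma$ of $K\backslash T$ \cite{St}. Let $\varphi:T\to\Gamma$ be the lift of $T\to K\backslash T$ that extends $D\to H\backslash D\subseteq\Gamma$. The group $K$ permutes the finitely many lifts, and the stabilizer $K'$ of $\varphi$ contains $H$. Since $\varphi(v)\ne\varphi(gv)$, the element $g$ is not in the closed set $K'G_v\supseteq HG_v$.
\end{proof}

For $\xi=\gamma\ol B\in\wh X$ define
$$\wh T_\xi=\gamma\ol B\,T\subseteq\wh T,\qquad T_\xi=T\cap \wh T_\xi .$$
Then $\wh T_{\nu\xi}=\nu\wh T_\xi$ for $\nu\in\wh G$. Since $\wh G\backslash\wh T=G\backslash T$, a vertex or edge $m$ of $T$ satisfies
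\begin{equation}\label{Txi}
m\in T_\xi\iff \xi\in\ol{G_m}\,X .
\end{equation}

\begin{lem}\label{locus}
Let $\xi\in\wh X^A$.
\begin{enumerate}
\item[(i)] $T_\xi$ is empty or an $A$-invariant subtree of $T$.
\item[(ii)] If $A$ fixes a vertex of $T$, then it fixes a vertex of $\wh T_\xi$.
\item[(iii)] If $a\in A$ is hyperbolic on $T$ and fixes no edge of $\wh T$, then $T_\xi$ contains the axis of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ run over the $B$-invariant subtrees of $T$ with $B\backslash D$ finite. Then $\wh T_\xi$ is the directed union of the $\ol A$-invariant profinite subtrees $\gamma\ol BD=\gamma\ol D$. By (T1), a profinite subtree that contains two vertices of $T$ contains the path between them. This gives (i).

Fix one such subtree $\Delta$. In (ii), $\wh T^A$ meets $\Delta$ by (T2), because $A$ fixes no edge outside $\wh T^A$. In (iii), let $\ell$ be the axis. By (T2), $\ol\ell=\ol{\langle a\rangle}\,\ell$ meets $\Delta$. Hence $\ell$ meets $\Delta$, so $T_\xi$ is a non-empty $a$-invariant subtree and contains $\ell$.
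\end{proof}

\begin{pro}\label{finite}
If all vertex stabilizers have (D), then $\wh X^A=\ol{X^A}$ for every finite $A$.
\end{pro}

\begin{proof}
Let $m=|A|$ and $R=\wh T^A$. This is a profinite subtree, since $T^A\neq\emptyset$. Let $U$ be any open normal subgroup of $\wh G$ so small that $U_f=U\cap\wh G_f$ is torsion free abelian for every edge $f$ of $\wh T$. Put $C=C_U(A)$, and choose an open normal subgroup $U'\le U$ of $\wh G$ with $U'\cap\wh G_f\le U_f^m$ for all $f$.

Two edges $f$ and $\nu f$ of $R$, with $\nu\in U'$, lie in the same $C$-orbit. Indeed, $\nu^{-1}a\nu a^{-1}\in U'\cap\wh G_f$ for all $a\in A$. So $A$ acts affinely on $\nu U_f$ by conjugation, and the barycentre $\nu'$ of the orbit of $\nu$ satisfies $\nu'\in C$ and $\nu'f=\nu f$. Consequently the $C$-orbits of edges are open in the edge set of $R$. By (T3), $C\backslash R$ is a finite connected graph.

Let $w$ be a vertex of $T^A$. The edges of $\wh T$ at $w$ form finitely many coset spaces $\wh{G_w}/\ol{G_e}$. By (D) for $G_w$, every edge of $R$ at $w$ is a limit of edges of $T^A$, and hence is a $C$-translate of one of them. So the image of $T^A$ in $C\backslash R$ contains every edge incident to one of its vertices. Therefore $R=C\,T^A$.

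Now let $\xi\in\wh X^A$. By Lemma \ref{locus}(ii), $\wh T_\xi$ contains a vertex $\nu w$ with $\nu\in C$ and $w\in T^A$. The point $\nu^{-1}\xi$ is fixed by $A$ and lies in $\ol{G_w}X$ by \eqref{Txi}. By \eqref{reduce} it lies in $\ol{X^A}$. Since $\nu\in U$ and $U$ is arbitrarily small, $\xi\in\ol{X^A}$.
\end{proof}

\begin{thm}\label{finiteedge}
If the edge stabilizers are finite and the vertex stabilizers have (D), then $G$ has (D). In particular, finitely generated virtually free groups have (D).
\end{thm}

\begin{proof}
Let $\xi\in\wh X^A$. By Proposition \ref{finite} we may assume that $A$ is infinite, so that it fixes no edge of $\wh T$. If $A$ fixes a vertex $v$ of $T$, then $\wh T^A=\{v\}$. Thus $v\in T_\xi$ by Lemma \ref{locus}(ii), and \eqref{reduce} applies. Otherwise $A$ contains a hyperbolic element. By Lemma \ref{locus}(iii), $T_\xi$ contains an edge $e$, and $\xi\in G_eX=X$.
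\end{proof}

\section{Manifolds}

We begin with the geometric pieces. Here the ambient group is called $V$, the subgroup $H\le V$ is finitely generated, $Y=V/H$ and $\wh Y=\wh V/\ol H$. We call $V$ \emph{geometric} if it is of one of the following types.
\begin{enumerate}
\item[(P)] $V$ is virtually abelian, or virtually a lattice in Nil or Sol.
\item[(K)] $V$ is virtually a torsion free Kleinian group, and acts properly and faithfully by diffeomorphisms on a contractible open 3-manifold.
\item[(S)] $V$ has an infinite cyclic normal subgroup $Z$ such that $V/Z$ is virtually a non-abelian free or surface group.
\end{enumerate}
By (M3), all these groups are subgroup separable. By (M3) and Lemma \ref{criterion}, their normal abelian subgroups are well placed, and in type (K) all abelian subgroups are.

The retraction argument in the next lemma comes from \cite{RZ,CZ16}.

\begin{lem}\label{retract}
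\begin{enumerate}
\item[(i)] Let $V$ have a torsion free Kleinian normal subgroup $V_1$ of finite index, and suppose that $H\cap V_1$ is not a virtual fibre. Then $\wh Y^a\subseteq\ol{C_{V_1}(a)}\,Y$ for $1\ne a\in V_1$. If $C_{V_1}(a)$ is cyclic, then $\wh Y^a\subseteq Y$.
\item[(ii)] If $V$ has type (S) and $a$ has infinite order modulo $Z$, then $\wh Y^a\subseteq\ol ZY$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho:W\to H\cap V_1$ be a retraction of a finite index subgroup $W\le V_1$, and let $\xi=\gamma\ol H\in\wh Y^a$. After translating $\xi$ and conjugating $a$ by an element of $V$, we may assume $\gamma\in\wh W$. Take a power $b\neq 1$ of $a$ that lies in $W$. Then $b^\gamma\in\ol{H\cap V_1}$, so $b^\gamma=\rho(b)^{\wh\rho(\gamma)}$. Thus $\delta=\gamma\wh\rho(\gamma)^{-1}$ conjugates $b$ to $\rho(b)\in W$, and $\delta\in\ol{C_W(b)}\,W$ by (M1). Since $\xi=\delta\ol H$ and $C_{V_1}(b)=C_{V_1}(a)$, the first assertion follows. If the centralizer is cyclic, we get $\xi\in\ol{\langle a\rangle}\,Y$. As $\ol{\langle a\rangle}$ fixes $\xi$, this gives $\xi\in Y$.

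(ii) Apply (i) to $V/Z$, its subgroup $HZ/Z$ and a power of $a$.
\end{proof}

\begin{thm}\label{geometric}
Geometric groups have property (D).
\end{thm}

\begin{proof}
Let $\xi=\gamma\ol H\in\wh Y^A$.

\medskip\noindent\emph{Type (P).} By Lemma \ref{abelian} we may assume that $V$ is not virtually abelian. There are normal subgroups $Z\le V_1$ of $V$, with $V_1$ torsion free of finite index, such that $Z$ and $V_1/Z$ are free abelian: $Z$ is the centre of $V_1$ in the Nil case and the fibre group in the Sol case. All $V/Z^n$ are virtually abelian. If $A$ is finite, we use Lemma \ref{normal}(ii). If $H$ is not virtually cyclic, it contains some $Z^n$, and we pass to $V/Z^n$.

So let $A$ be infinite and $H\cap V_1=\langle h\rangle$. For $1\neq a\in A\cap V_1$ we have $a^\gamma=h^\mu$ with $\mu\in\wh\Z$. Put $P=Z$ if $h\in Z$, and $P=V_1/Z$ otherwise. Then $a$ and $h$ define non-trivial elements of $P$, and $\gamma$ acts on $\wh P$ as an automorphism. Hence $\mu$ divides in $\wh\Z$ the greatest common divisor of the coordinates of $a$ in $P$. It follows that $\ol A^\gamma$ is open in $\ol H$, say $\ol A^\gamma=\ol{H'}$ with $H'\le H$.

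Given an open normal subgroup $U$ of $\wh V$, write $\gamma\in Ug$ with $g\in V$. The subgroups $A$ and $gH'g^{-1}$ of $A(U\cap V)$ have conjugate closures in its completion. By \cite{GS} they are conjugate in $A(U\cap V)$, hence by an element $u\in U\cap V$. Then $ugH\in Y^A\cap U\xi$.

\medskip\noindent\emph{Type (K), $A$ infinite.} Choose $V_1$ as in Lemma \ref{retract}. If $H\cap V_1$ is a virtual fibre, then $H$ contains the commutator subgroup of a finite index normal subgroup of $V$. So $V$ acts on $Y$ through a virtually abelian group, and Lemma \ref{abelian} applies.

Suppose it is not a virtual fibre. If some non-trivial element of $A\cap V_1$ has cyclic centralizer in $V_1$, then $\xi\in Y$ by Lemma \ref{retract}. Otherwise all non-trivial elements of $A\cap V_1$ are parabolic, so they have a common centralizer $P\cong\Z^2$. Then $A$ normalizes $P$, and $\xi\in\ol PY$ by Lemma \ref{retract}. Again Lemma \ref{abelian} applies.

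\medskip\noindent\emph{Type (K), $A$ finite.} Let $E\le A$ be a $p$-subgroup and $N=N_V(E)$. By (M4) for $H$, there is $\beta\in\ol H=\wh H$ with $E^{\gamma\beta}\le H$. By (M4) for $V$, we have $\gamma\beta\in\ol NV$. Hence
\begin{equation}\label{psub}
\xi\in\ol N\,Y^E .
\end{equation}
If $|A|\le2$, take $E=A$; then \eqref{psub} finishes the proof.

Otherwise the orientation preserving subgroup $A^+$ of $A$ is non-trivial. By Smith theory, the fixed set in the 3-manifold of a $p$-subgroup $1\ne E\le A^+$ is a point or a line. So $E$ embeds in $SO(3)$. Also $N$, which acts properly on the fixed set, is virtually cyclic.

If $A^+$ contains a Klein four-group $E$, its fixed set is a point. Then $N$ is finite and $\xi\in Y$ by \eqref{psub}. If not, all Sylow subgroups of $A^+$ are cyclic, so $A^+$ has a characteristic subgroup $E$ of prime order. Then $A\le N$, and we apply Lemma \ref{abelian} to a cyclic normal subgroup of finite index in $N$.

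\medskip\noindent\emph{Type (S).} If $V/Z$ is virtually free, it has (D) by Theorem \ref{finiteedge}. Otherwise, by \cite{Ke}, it is an extension of a finite group by a discrete subgroup of $\mathrm{Isom}(\mathbb H^2)\le\mathrm{Isom}(\mathbb H^3)$. It then has (D) by type (K) and Lemma \ref{normal}(i). By the same lemma, all $V/Z^n$ have (D).

If $A$ is finite, we use Lemma \ref{normal}(ii). If $A\cap Z=Z^n\ne1$, this normal subgroup lies in $\ol H\cap V=H$, and we pass to $V/Z^n$. In the remaining case $A$ has an element of infinite order modulo $Z$, and Lemmas \ref{retract}(ii) and \ref{abelian} apply.
\end{proof}

We now come to the non-geometric case. Let $G$ be the fundamental group of an orbifold $M/\Phi$. Here $\Phi$ is a finite group of diffeomorphisms of a compact, orientable, irreducible 3-manifold $M$ with incompressible boundary and infinite fundamental group $\pi$. Thus $\pi$ is normal of finite index in $G$, and $G$ acts properly and faithfully on the contractible universal cover of $M$.

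If $M$ is a Sol manifold or has trivial torus decomposition, then $G$ is geometric by geometrization. Suppose that $G$ is not geometric. After replacing $M$ by a finite cover, we may assume that every Seifert piece of $M$ is a product $\Sigma\times S^1$ with $\chi(\Sigma)<0$.

Let $T$ be the Bass--Serre tree of the torus decomposition of $M$. The following facts are standard (see \cite{AFW} and \cite[Section 2]{S20}). Each edge group $\pi_e$ is isomorphic to $\Z^2$. Each vertex group $\pi_v$ is of one of two kinds:
\begin{itemize}
\item a torsion free Kleinian group, in which case we put $Z_v=1$;
\item a product $F_v\times Z_v$, where $Z_v\cong\Z$ and $F_v$ is a free Fuchsian lattice.
\end{itemize}
The groups $\pi_e/Z_v$, for the edges $e$ at $v$, are pairwise distinct maximal parabolic subgroups of $\pi_v/Z_v$. Also $Z_v\cap Z_w=1$ for adjacent vertices $v,w$.

It follows that the fixed set in $T$ of an elliptic element $1\ne a\in\pi$ is the star of $v$ if $a\in Z_v$, and is a vertex or an edge otherwise. In each case $C_\pi(a)$ fixes a vertex. If $e$ joins $v$ and $w$, an element $p\in\pi_e\setminus(Z_v\cup Z_w)$ has $C_\pi(p)=\pi_e$; we call such an element \emph{generic}. Hyperbolic elements have cyclic centralizers.

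The torus decomposition is unique up to isotopy, so $G$ acts on $T$, and all stabilizers are geometric groups. Finitely generated subgroups of the groups $\pi_v$ are separable in $\pi$ (\cite{WZ} and \cite[Section 3]{S23}), so the action is efficient. Elements of $G\setminus\pi$ may invert edges. We therefore apply Section 3 to the barycentric subdivision of $T$, which does not affect $\wh T_\xi$ or $T_\xi$. In \eqref{Txi} one may replace $G_m$ by its finite index subgroup $\pi_m$.

Condition (E) is supplied by the following result.

\begin{thm}[Sun \cite{S20}]\label{sun}
Let $H\le\pi$ be finitely generated and separable. Given finitely many distinct $H$-orbits of edges of $T$, there is a finite index subgroup $K\ge H$ of $\pi$ such that they lie in distinct $K$-orbits.
\end{thm}

This is what the proof of \cite[Theorem 1.3]{S20} establishes; see the introduction and Section 6 of that paper. Sun shows that a separable subgroup $H$ of infinite index is aspiral. For aspiral $H$ and a compact subset $C$ of the corresponding cover $M_H$, he constructs a finite semi-cover of $M$ in which $C$ embeds and whose dual graph is that of $C$. This semi-cover embeds in a finite cover of $M$ by \cite[Lemma 6.2]{L}. (Boundary components of higher genus are first filled in with hyperbolic manifolds, which leaves the tori unchanged.) One takes $C$ to be connected, to carry $\pi_1M_H$, and to cross the given edge spaces.

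Theorem \ref{sun} says that the sets $H\pi_e$ are separable. For a finitely generated separable $H\le G$, the set $HG_e$ is a finite union of two-sided translates of $(H\cap\pi)\pi_e$. So (E) holds for $G$. By Lemma \ref{placed}, all the groups $G_m$ and $\pi_m$ are well placed with respect to $X=G/B$.

\begin{lem}\label{two}
Let $e,f$ be edges of $T$ with a common vertex $v$, and let $x,y\in X$. Then $S=\{(p,q)\in\ol{\pi_e}\times\ol{\pi_f}: px=qy\}$ is rational.
\end{lem}

\begin{proof}
By Lemma \ref{abelian}(i) we may assume $e\ne f$, and we may assume $S\neq\emptyset$. Write $V=\pi_v$, $P=\pi_e$, $Q=\pi_f$ and $H=V_x$. As $V$ is well placed, $y=gx$ with $g\in V$, and we may work in $\wh V/\ol H$. Put $S_0=S\cap(P\times Q)$.

First, $S_0$ is dense in $S$. Let $(p,q)\in S$ and $n\ge1$. Choose $p_0\in P\cap p\ol{P^n}$ and $q_0\in Q\cap q\ol{Q^n}$. Then $g\in q^{-1}p\ol H$ lies in the closure of $Q^nq_0^{-1}p_0P^nH$. This set is separable by (M3), so it contains $g$. Hence $S_0$ meets $p_0P^n\times q_0Q^n$.

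It remains to show that $S_0$ is a finite union of cosets of subgroups. Suppose first that $V$ is Kleinian and $H$ is a virtual fibre. Then a finite index normal subgroup $W$ of $V$ acts on $V/H$ through an abelian group. Let $(p_0,q_0)\in S_0$ and $z=p_0x$. The pairs $(p,q)\in(P\cap W)\times(Q\cap W)$ with $(pp_0,qq_0)\in S_0$ are those with $pz=qz$, and they form a subgroup. This settles the case.

In all other cases we show that $Px\cap Qy$ is a finite union of $Z_v$-orbits. This suffices, because the pairs $(p,q)\in S_0$ with $px$ in a given $Z_v$-orbit form one coset of the subgroup generated by $P_x\times Q_y$ and the diagonal of $Z_v\times Z_v$.

Dividing by $Z_v$, we may assume that $V$ is a torsion free discrete group of isometries of $\mathbb H^2$ or $\mathbb H^3$. Then $H$ is geometrically finite, and $P,Q$ are parabolic with distinct fixed points. We must show that $Px\cap Qy$ is finite. Replacing $x$ and $y$ by a point of this intersection, we may assume $x=y=H$.

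Fix a point $o$ of the hyperbolic space. The orbits $Po$ and $Qo$ accumulate only at the two distinct parabolic points. So there is $r$ such that every geodesic $[po,qo]$ passes within $r$ of $o$. If $pH=qH$, then $p^{-1}q\in H$, and therefore $p^{-1}o$ lies within $r$ of the convex hull of $Ho$. Every bounded neighbourhood of this hull has finite volume modulo $H$, and $Vo$ is uniformly discrete. Thus the points $p^{-1}o$ fall into finitely many $H$-orbits, which leaves finitely many possibilities for $pH$.
\end{proof}

Next we need to control fixed edges in $\wh T$. The following lemma is a form of the profinite acylindricity of \cite{WZ,HWZ}.

\begin{lem}\label{edges}
\begin{enumerate}
\item[(i)] An element $a\in\pi_v\setminus Z_v$ fixes at most one edge of $\wh T$ at $v$, and such an edge belongs to $T$.
\item[(ii)] For every edge $f$ of $\wh T$, the fixed set of $\wh\pi_f$ consists of $f$ and its two vertices.
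\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $a$ fixes at most one edge of $T$ at $v$. By Theorem \ref{geometric} for the coset spaces $\pi_v/\pi_e$, every fixed edge of $\wh T$ at $v$ is a limit of such edges.

(ii) We may assume $f\in T$. Let $R$ be the fixed subtree of $\ol{\pi_f}$, and let $p\in\pi_f$ be generic. For an edge $f'$ of $R$, the group $\wh\pi_{f'}$ is abelian and contains $\ol{\pi_f}$, which equals $C_{\wh\pi}(p)$ by (M1). So $\wh\pi_{f'}=\ol{\pi_f}$. Translate $f'$ into $T$ and apply (i) to a generic element of its stabilizer. This shows that no other edge of $R$ shares a vertex with $f'$.

By (T3), every vertex of $R$ therefore lies on exactly one edge. Collapsing each edge to a point is then a continuous map from $R$ onto the profinite space of its edges, regarded as a graph without edges. As $R$ is connected, this space is a point.
\end{proof}

\begin{pro}\label{nonempty}
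If $\xi\in\wh X$ is fixed by a non-trivial element $a\in\pi$, then $T_\xi\ne\emptyset$.
\end{pro}

\begin{proof}
By (M1), every edge $f$ of $\wh T$ fixed by $a$ satisfies
\begin{equation}\label{cent}
\wh\Z^2\cong\wh\pi_f\le\ol{C_\pi(a)} .
\end{equation}
If $a$ is hyperbolic, the right-hand side is procyclic. So $a$ fixes no edge of $\wh T$, and Lemma \ref{locus}(iii) applies.

Let $a$ be elliptic, and choose a vertex $v$ of $T$ with $C_\pi(a)\le\pi_v$. By \eqref{cent} and Lemma \ref{edges}(ii), every edge fixed by $a$ is incident to $v$. By Lemma \ref{locus}(ii), $a$ fixes a vertex $u\in\wh T_\xi$. If $u\in T$, we are done. Otherwise, by (T3), $u$ is joined to $v$ by a fixed edge that is not in $T$. So $a\in Z_v$ by Lemma \ref{edges}(i).

Write this edge as $\nu e$, where $\nu\in\ol{\pi_v}$ and $e\in T$ joins $v$ to $w=\nu^{-1}u$. Since $\nu$ centralizes $a$, the point $\xi'=\nu^{-1}\xi$ is fixed by $a$. Also $w\in T_{\xi'}$, so $\xi'\in\ol{\pi_w}\,x$ for some $x\in X$. Note that $a\in\pi_e\setminus Z_w$.

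We claim that $\xi'\in\ol{\pi_e}X$. If $\pi_w$ is a Seifert group, this follows from Lemma \ref{retract}(ii). If $\pi_w$ is Kleinian and the stabilizer of $x$ in it is not a virtual fibre, it follows from Lemma \ref{retract}(i). If the stabilizer is a virtual fibre, then $\pi_e$ has only finitely many orbits on $\pi_wx$, because a fibre group contains no $\Z^2$. The claim follows in this case too.

Hence $\xi\in\nu\,\ol{\pi_e}X\subseteq\ol{\pi_v}X$, and $v\in T_\xi$.
\end{proof}

\begin{thm}\label{D}
Every 3-orbifold group has property (D).
\end{thm}

\begin{proof}
Write the orbifold as $M/\Phi$ with $M$ orientable. By the equivariant sphere and loop theorems \cite{D,MY}, a $\Phi$-invariant system of spheres and discs cuts $M$ into pieces that, once their boundary spheres are capped off, are irreducible with incompressible boundary. The dual tree has finite edge stabilizers, and its vertex stabilizers are the orbifold groups of the capped pieces. By Theorems \ref{finiteedge} and \ref{geometric}, we may therefore assume that $G$ is non-geometric and as described above.

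Let $\xi\in\wh X^A$. By Proposition \ref{finite} and Theorem \ref{geometric} we may assume that $A$ is infinite. Then $A\cap\pi\neq1$, so $T_\xi$ is a non-empty $A$-invariant subtree by Proposition \ref{nonempty} and Lemma \ref{locus}(i). If $T_\xi$ is a single vertex $v$, then $A\le G_v$ and $\xi\in\ol{G_v}X$, and we conclude by \eqref{reduce}.

Otherwise $T_\xi$ contains an edge $e$, and $\xi=p^*x$ with $p^*\in\ol{\pi_e}$ and $x\in X$. Let $a$ belong to a finite generating set of $A$. Choose edges $e=e_0,e_1,\dots,e_k=ae$ of $T_\xi$, with $k\geq1$, such that consecutive ones have a common vertex. By \eqref{Txi} there are $x_i\in X$ with $\xi\in\ol{\pi_{e_i}}\,x_i$. We take $x_0=x$. Since $\xi=a\xi=(ap^*a^{-1})ax$, we can take $x_k=ax$.

Consider the tuples $(p_0,\dots,p_k)\in\prod_i\ol{\pi_{e_i}}$ that satisfy
$$p_ix_i=p_{i+1}x_{i+1}\quad(0\le i<k),\qquad p_k=ap_0a^{-1}.$$
By Lemmas \ref{two} and \ref{rational} they form a rational set. So its projection $S_a$ to $\ol{\pi_e}$ is rational. The set $S_a$ contains $p^*$, and every $p\in S_a$ satisfies $px=(apa^{-1})ax=apx$.

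The intersection of the finitely many sets $S_a$ is rational and contains $p^*$. Hence $p^*$ is a limit of elements $p\in\pi_e$ with $px\in X^A$, and so $\xi\in\ol{X^A}$.
\end{proof}

For the converse statements we need a known consequence of \cite{BNS}.

\begin{lem}\label{self}
Let $B$ be a finitely generated subgroup of a 3-orbifold group $G$, and let $t\in G$. If $tBt^{-1}\le B$, then $tBt^{-1}=B$.
\end{lem}

\begin{proof}
Let $\pi$ be a normal 3-manifold subgroup of finite index in $G$. Conjugation preserves the index $[B:B\cap\pi]$, and it suffices to prove the equality for a positive power of $t$. So we may assume that $B$ and $t$ lie in $\pi$.

The subgroup $N=\bigcup_{n\ge0}t^{-n}Bt^n$ is normal in $E=\langle B,t\rangle$. If $N$ contains a non-zero power of $t$, then $B$ contains that power, and we are done. Otherwise $E$ is an ascending HNN extension of $B$. So one of the two epimorphisms $E\to\Z$ with kernel $N$ lies in the Bieri--Neumann--Strebel invariant of $E$. By \cite{Sc73}, $E$ is the fundamental group of a compact 3-manifold, so this invariant is symmetric \cite[Corollary F]{BNS}. Hence $N$ is finitely generated, and the ascending union stabilizes.
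\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The density statement in (i) is Theorem \ref{D}. If $A$ is conjugate into $B$ in every finite quotient, then by compactness $A^\gamma\le\ol B$ for some $\gamma\in\wh G$. So the dense subset is not empty.

For (ii), choose $g\in(\ol B\cap G)\setminus B$ and put $A=\langle B,g\rangle$. Then $\ol A=\ol B$. If $A$ were conjugate into $B$, then $B$ would be conjugate to a proper subgroup of itself, contrary to Lemma \ref{self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{pairs}]
By Lemma \ref{self}, two finitely generated subgroups that are conjugate into each other are conjugate. This shows that (ii) implies (i). Together with Theorem \ref{local}(i), it also gives the first assertion of the corollary. Theorem \ref{local}(i) shows that (iii) implies (ii), and Theorem \ref{local}(ii) shows that (i) implies (iii). The statement on normalizers is Theorem \ref{local}(i) with $A=B$, combined with Lemma \ref{self}.
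\end{proof}

\end{document}
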